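# On the Topological Classification of Real Enriques Surfaces: a Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the real part of a real Enriques surface has exactly 87 topological types. We construct these types (Theorem 5) and exclude all others (Theorem 6). This result of Degtyarev and Kharlamov is the corrected and final form of the classification announced by Nikulin in 1993. Our proof uses neither lattice arithmetic nor spectral sequences, and it assumes no classification of real surfaces or curves.

---

The subject of this note is the following question: which closed surfaces occur as the set $Y(\mathbb R)$ of real points of a real Enriques surface $Y$?

We keep the notation of Nikulin [N2]. Thus $T_g$ is a sphere with $g$ handles and $U_g$ is a sphere with $g+1$ cross-caps. The orientation covering of $U_g$ is $T_g$. It is convenient to put $U_{-1}=T_0$. The number of components of $Y(\mathbb R)$ is $s$, the number of non-orientable ones is $s_{nor}$, and $b_1=\dim H_1(Y(\mathbb R);\mathbb Z/2)$. The total Betti number mod 2 is denoted by $b_*$.

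Nikulin [N2, Theorems 6 and 7] announced that 59 types exist and that any other type is among 21 further candidates. This rested on a long calculation with lattices, whose details are not given in [N2]. The two statements are not correct as printed: one of the 59 types does not exist, and twelve types which do exist are in neither list. We name them at the end. The complete answer was found by Degtyarev and Kharlamov [DK1], and it is this answer that we prove.

There are two known ways to it. In [DK1] and [DK2], the finer prohibitions come from the homology theory of involutions (Kalinin's spectral sequence), and examples come from symmetric real curves of bidegree $(4,4)$ on quadrics. In [DK3] and [DIK], the answer is a consequence of the classification up to deformation. That classification combines Donaldson's change of complex structure [Do], a classification of real rational surfaces with anti-bicanonical curves, and lattice calculations based on the Torelli theorem. Several types were recently obtained by patchworking in [P].

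We also use Donaldson's trick. Theorems 1 and 4 below, and their application to Del Pezzo surfaces, are taken from [Do], [DK3] and [DIK] (see also [E, §3]), and we include their proofs. The first, numerical step of the prohibitions follows [DK1]. The simplification is in the two places where the work remains.

- The exceptional types with tori or Klein bottles are all excluded by one meromorphic function (Theorem 3).
- Nearly all types with many components come from one family of conic bundles, by factoring a positive binary form.

The deepest tool is Yau's theorem. Besides it, we use the classical Theorem 2 and textbook facts on complex surfaces [BHPV], [Dol]. The method is explained first, and the resulting list is given at the end.

&nbsp;

Let $Y(\mathbb C)=X/\tau$, where $X$ is a K3-surface and $\tau$ is a holomorphic involution without fixed points. It changes the sign of the holomorphic 2-form, because $p_g(Y)=0$. Suppose that $Y(\mathbb R)\ne\emptyset$. Complex conjugation has two liftings to $X$, and both commute with $\tau$. One of them, $\sigma$, has a fixed point and is therefore an involution. So the group $\Gamma=\{1,\tau,\sigma,\tau\sigma\}\cong(\mathbb Z/2)^2$ acts on $X$. The fixed sets $X^\sigma$ and $X^{\tau\sigma}$ are disjoint, and, as in [NS], the real part splits into two *halves*:

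$$
Y(\mathbb R)=Y(\mathbb R)_\sigma\amalg Y(\mathbb R)_{\tau\sigma},\qquad
Y(\mathbb R)_\sigma=X^\sigma/\tau,\quad Y(\mathbb R)_{\tau\sigma}=X^{\tau\sigma}/\tau. \tag{1}
$$

The two halves play symmetric roles in what follows.

**Theorem 1 (Donaldson's trick).** *Let $\Gamma\cong(\mathbb Z/2)^2$ act on a projective K3-surface $X$. Suppose that one involution is holomorphic and changes the sign of the holomorphic 2-form, and that the other two are antiholomorphic. Then for each involution $\gamma\in\Gamma$ the smooth manifold $X$ has a K3 structure $I_\gamma$, with a Kähler form $\omega_\gamma$, such that:*

- *$\gamma$ is holomorphic, preserves $\omega_\gamma$ and changes the sign of the holomorphic 2-form;*
- *the other two involutions are antiholomorphic and change the sign of $\omega_\gamma$.*

*Proof.* Let $\gamma_1$ be the holomorphic involution and $\gamma_2,\gamma_3$ the others. By averaging, choose a Kähler class which $\gamma_1$ preserves and $\gamma_2,\gamma_3$ reverse. Yau's theorem [Y] says that each Kähler class on $X$ contains a unique Ricci-flat Kähler form $\omega$. By uniqueness, $\Gamma$ acts by isometries of this metric.

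Normalize the holomorphic 2-form $\Omega$ so that $\gamma_2^*\Omega=\overline\Omega$ and $\Omega\wedge\overline\Omega=2\omega^2$. The metric is hyperkähler (see [Hu, Ch. 7]). This means that $\omega,\operatorname{Re}\Omega,\operatorname{Im}\Omega$ are its Kähler forms for three K3 structures, and that for each structure the two remaining forms are the real and imaginary parts of a holomorphic 2-form. The involutions $\gamma_1,\gamma_2,\gamma_3$ act on the three forms with the signs $(+,-,-)$, $(-,+,-)$, $(-,-,+)$. An isometry which preserves (reverses) the Kähler form is holomorphic (antiholomorphic). ∎

We apply Theorem 1 in two directions, to two problems:

(A) To restrict $Y(\mathbb R)$, by making $\sigma$ holomorphic.

(B) To construct $Y$, by starting with a holomorphic $\sigma$ and making $\tau$ holomorphic.

### The problem (A)

Write $\chi,\chi_\sigma,\chi_{\tau\sigma}$ for the Euler characteristics of $Y(\mathbb R)$ and of its halves. By the Lefschetz formula, the traces of $1,\tau,\sigma,\tau\sigma$ on $H=H^2(X;\mathbb R)$ are $22,\ -2,\ 2\chi_\sigma-2,\ 2\chi_{\tau\sigma}-2$. Let $H_\gamma\subset H$ be the subspace on which $\gamma$ acts by $+1$ and the other two involutions act by $-1$. Then

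$$
\dim H^\Gamma=4+\frac\chi2,\qquad \dim H_\tau=6-\frac\chi2,\qquad \dim H_\sigma=6+\frac{\chi_\sigma-\chi_{\tau\sigma}}2. \tag{2}
$$

Each $H_\gamma$ contains the non-zero class $[\omega_\gamma]$. In particular, $\chi$ is even and $-8\le\chi\le10$.

**Theorem 2 (Smith; Rokhlin [R]; Gudkov–Krakhnov [GK], Kharlamov [Kh]; see [DK4]).** *For a smooth real projective surface $Z$, we have $b_*(Z(\mathbb R))=b_*(Z(\mathbb C))-2d$ with an integer $d\ge0$. The difference $\chi(Z(\mathbb R))-\operatorname{sign}Z(\mathbb C)$ is congruent to $0$ mod $16$ if $d=0$, and to $\pm2$ mod $16$ if $d=1$.*

For an Enriques surface, $b_*(Y(\mathbb C))=16$ and the signature is $-8$. Also $b_*(Y(\mathbb R))=2s+b_1$ and $\chi=2s-b_1$.

- If $2s+b_1=16$, then $\chi=\pm8$, so $(s,b_1)=(6,4)$ or $(2,12)$.
- If $2s+b_1=14$, then $\chi=10,6$ or $-6$, so $(s,b_1)=(6,2),(5,4)$ or $(2,10)$.
- Otherwise $2s+b_1\le12$, and $(s,b_1)\ne(6,0)$ because $\chi\le10$.

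Hence only the following values are possible:

$$
\begin{array}{c|ccccc}
b_1&0&2,\ 4&6&8,\ 10&12\\ \hline
s&\le5&\le6&\le3&\le2&2
\end{array} \tag{3}
$$

Now give $X$ the structure $I_\sigma$. At a fixed point, the differential of $\sigma$ has determinant $-1$, so its eigenvalues are $1$ and $-1$. Thus $X^\sigma$ is a smooth complex curve, and the antiholomorphic map $\tau$ reverses its orientation. It follows that $X^\sigma\to Y(\mathbb R)_\sigma$ is the orientation covering. The same holds for the other half.

The first assertion of the next theorem is a familiar property of involutions of K3-surfaces (compare [N1]). The point is that its proof also controls the other half.

**Theorem 3.** *Suppose that $X^\sigma$ has two components $C,C'$ of positive genus. Then $X^\sigma=C\amalg C'=2T_1$, and one of the following holds:*

*(a) $Y(\mathbb R)_\sigma=2U_1$, and $Y(\mathbb R)_{\tau\sigma}$ is orientable;*

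*(b) $Y(\mathbb R)_\sigma=T_1$, every component of $Y(\mathbb R)_{\tau\sigma}$ has even Euler characteristic, and $\chi\le8$.*

*Proof.* By adjunction, $C^2\ge0$ and $C'^2\ge0$. Since $C\cdot C'=0$, the Hodge index theorem gives $C^2=C'^2=0$. So both curves are elliptic, with trivial normal bundles. Since $H^1(\mathcal O_X)=0$, the sequence
$$0\to\mathcal O_X\to\mathcal O_X(C)\to\mathcal O_C\to0$$
shows that $|C|$ is a pencil without base points. The same is true of $|C'|$. All but finitely many members of each pencil are smooth and connected. Such a member of $|C'|$ lies in a member of $|C|$, because $C\cdot C'=0$. Hence the pencils coincide, and there is a holomorphic map $t\colon X\to\mathbb P^1$ with divisor $C-C'$.

The function $t\circ\sigma$ has the same divisor, and $\sigma$ acts by $-1$ in the direction normal to $C$. Therefore $t\circ\sigma=-t$, and so $X^\sigma=C\amalg C'$.

The involution $\tau$ either preserves both curves or interchanges them. Accordingly, $Y(\mathbb R)_\sigma$ is $2U_1$ or $T_1$, and the meromorphic function $\overline{t\circ\tau\sigma}$ equals $\lambda t$ or $\lambda/t$ for a constant $\lambda$. The set $X^{\tau\sigma}$, which we may suppose non-empty, does not meet $C\amalg C'$. So $t$ maps it to
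$$\Lambda=\{t\in\mathbb C^*:\bar t=\lambda t\}\qquad\text{or}\qquad \Lambda=\{t\in\mathbb C^*:t\bar t=\lambda\},$$
respectively. On $X^{\tau\sigma}$ we have $\tau=\sigma$, and hence $t\circ\tau=-t$. *Thus the orientation covering of $Y(\mathbb R)_{\tau\sigma}$ is induced from the covering $\Lambda\to\Lambda/\{\pm1\}$.*

In the first case, $\Lambda$ is a pair of opposite rays and this covering is trivial. This gives (a).

In the second case, $\Lambda$ is a circle. The class $w_1$ of $Y(\mathbb R)_{\tau\sigma}$ is then induced from a circle, so $w_1^2=0$ and every component has even Euler characteristic. Further, $\sigma_*[C]=[C]$ and $\tau_*[C]=-[C']=-[C]$. So $H_\sigma$ contains the non-zero class of $C$, of square zero, and the class $[\omega_\sigma]$, of positive square. Hence $\dim H_\sigma\ge2$. Since $\chi_\sigma=0$, formula (2) gives $\chi\le8$. ∎

### The problem (B)

Let $Z$ be a smooth real projective surface. Call a real section $f$ of $-2K_Z$ *positive* if, at each point of $Z(\mathbb R)$, it is a positive multiple of the square of a real local generator of $-K_Z$. This is an open condition, and it is vacuous if $Z(\mathbb R)=\emptyset$.

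**Theorem 4 (see [DK3], [DIK]).** *Let $Z\otimes\mathbb C$ be rational, and let $f$ be a positive section of $-2K_Z$ whose zero curve $B$ has at most nodes. Let $\widetilde B$ be the normalization of $B$. Then there is a real Enriques surface with*

$$
Y(\mathbb R)=(\widetilde B/\mathrm{conj})\amalg Z(\mathbb R). \tag{4}
$$

*Proof.* The curve $B$ has no real points. So blowing up its nodes does not change $Z(\mathbb R)$, and $f$ becomes a positive section of $-2K$ with zero curve $\widetilde B$. We may therefore assume that $B$ is smooth.

Let $X$ be the double covering $w^2=-f$ in the total space of $-K_Z$. It is connected, $K_X=0$, and $H^1(\mathcal O_X)=H^1(\mathcal O_Z)\oplus H^1(K_Z)=0$. So $X$ is a projective K3-surface. The involution $\sigma\colon w\mapsto-w$ changes the sign of the 2-form, because $p_g(Z)=0$.

Let $\tau$ be complex conjugation on $X$. Over $Z(\mathbb R)$, the coordinate $w$ is purely imaginary and non-zero. Hence $\tau$ has no fixed points, and $X^{\tau\sigma}/\tau=Z(\mathbb R)$. Also $X^\sigma/\tau=B/\mathrm{conj}$. In the structure $I_\tau$, the quotient $X/\tau$ is an Enriques surface with the antiholomorphic involution induced by $\sigma$. Enriques surfaces are projective, so this is a real algebraic surface. Now apply (1). ∎

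In (4), a real component of $\widetilde B$ of genus $g$ contributes $U_g$, and a pair of conjugate components of genus $g$ contributes $T_g$. It remains to write down enough pairs $(Z,f)$.

**The case of Del Pezzo surfaces.** Let $Z$ be a real Del Pezzo surface of degree $d$. The system $|-K_Z|$ has at most one base point, and $|-2K_Z|$ has none. Take the sum of the squares of a real basis of $H^0(-K_Z)$. If there is a base point, add a small section which is positive at that point. The result is a positive section. By Bertini's theorem, a general positive section has a smooth zero curve. This curve is connected and has genus $d+1$. So $U_{d+1}\amalg Z(\mathbb R)$ is realized.

Blowing up fewer than $d$ general points of $Z$ gives a Del Pezzo surface again. We can take these to be conjugate pairs and real points on prescribed components, since such configurations are Zariski dense. A real point adds a cross-cap, and a conjugate pair does not change the real part.

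The plane, blown up at $h$ real points and $(10-g-h)/2$ pairs, gives

$$
U_g\amalg U_h,\qquad g\ge2,\quad h\ge0,\quad g+h\le10,\quad g+h\text{ even}. \tag{5}
$$

The quadrics with real parts $\emptyset,T_0,T_1$, blown up at no more than three pairs, give

$$
U_g,\quad U_g\amalg T_0,\quad U_g\amalg T_1,\qquad g=3,5,7,9. \tag{6}
$$

The surface
$$x_1^2+x_2^2+x_3^2+x_4^2=x_0^2,\qquad x_1^2+2x_2^2+3x_3^2=x_4^2$$
has degree 4 and real part $2T_0$. Blown up at no more than three real points, it gives

$$
\begin{gathered}
U_5\amalg2T_0,\quad U_4\amalg U_0\amalg T_0,\quad U_3\amalg U_1\amalg T_0,\\
2U_2\amalg T_0,\quad U_3\amalg2U_0,\quad U_2\amalg U_1\amalg U_0.
\end{gathered} \tag{7}
$$

We also use three reducible curves on $\mathbb P^1\times\mathbb P^1$, with real part $T_1$. Let $f_1,f_2,f_3,f_4$ be general forms of bidegrees $(2,2),(2,2),(2,0),(2,4)$, positive at all real points. The sections $f_1^2+f_2^2$, $f_1f_2$ and $f_3f_4$ give, respectively,

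$$
2T_1,\qquad 2U_1\amalg T_1,\qquad U_3\amalg T_1\amalg T_0. \tag{8}
$$

**The case of conic bundles.** Put $Q=u^2+v^2$. A real form in $u,v$ is called positive if it is positive for all real $(u,v)\ne0$. Fix $n\in\{2,3,4\}$ and $0\le k\le n$. Choose a real form $p(u,v)$ of degree $2n$ such that $pQ$ has no multiple roots and $p$ has exactly $2k$ real roots. If $k=0$, take $p$ negative. Then $\{p\ge0\}\subset\mathbb{RP}^1$ consists of $k$ arcs.

For $l+m=n$, consider the $\mathbb P^2$-bundle over $\mathbb P^1$ whose homogeneous coordinates $u,v;\,y,\xi,\eta$ have bidegrees $(1,0),(1,0);\,(0,1),(-l,1),(-m,1)$. Let $Z$ be the surface

$$
y^2+a\xi^2-2b\xi\eta+c\eta^2=0,\qquad b^2-ac=p, \tag{9}
$$

where $a,b,c$ are real forms in $u,v$ of degrees $2l,n,2m$. It is smooth because $p$ has simple roots, and it is rational over $\mathbb C$. By adjunction, $-K_Z$ has bidegree $(2-n,1)$. So a real polynomial of bidegree $(4-2n,2)$ with positive values on $Z(\mathbb R)$ is a positive section of $-2K_Z$.

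In all our examples, $a>0$ or $c>0$ at each point of $\mathbb{RP}^1$. The real part of a fibre is then empty, a point or a circle, according as $p<0$, $p=0$ or $p>0$. So there is one sphere over each arc, and $Z(\mathbb R)=kT_0$.

Choose a real form $q$ of degree $4-n$ whose roots are real, simple and contained in $\{p<0\}$. For $n=4$, take $q=1$. Put $b=MqQ^{n-2}$, where $M>0$ is large and general. Then $b^2-p$ is positive. It has no multiple roots, since $p$ and $qQ$ are coprime. Factor it as $ac$, with $a$ and $c$ positive of degrees $2l$ and $2m$, and take
$$f=q\,\xi\eta .$$
On $Z(\mathbb R)$ we have $2b\xi\eta=y^2+a\xi^2+c\eta^2>0$, so $f$ is positive.

The curve $B$ consists of the disjoint curves
$$\{\eta=0,\ y^2=-a\xi^2\},\qquad\{\xi=0,\ y^2=-c\eta^2\}$$
and of the $4-n$ smooth fibres $q=0$. These fibres meet the two curves transversally, because $ac\ne0$ on them. The two curves have genera $l-1$ and $m-1$, except that for $m=0$ the second is a pair of disjoint conjugate rational curves. Thus (4) gives
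$$U_{l-1}\amalg U_{m-1}\amalg(4-n)U_0\amalg kT_0 .$$
For $(l,m)=(4,0),(3,1),(2,2),(2,1),(1,1)$ we obtain

$$
\begin{gathered}
U_3\amalg(k+1)T_0,\quad U_2\amalg U_0\amalg kT_0,\quad 2U_1\amalg kT_0\quad(k\le4),\\
U_1\amalg2U_0\amalg kT_0\quad(k\le3),\qquad 4U_0\amalg kT_0\quad(k\le2).
\end{gathered} \tag{10}
$$

From now on $n=4$. To lower the genus of $B$, we use the following remark.

$(*)$ *For either sign, there are positive quartic forms $e$ and $r$ such that $e^2\pm p=Q^2r$ and $Qr$ has no multiple roots.*

Indeed, every unit of the ring $\mathbb R[u]/(u^2+1)^2\cong\mathbb C[z]/(z^2)$ is a square. So there are real quartic forms $e_0,r_0$ with $e_0^2\pm p=Q^2r_0$, and $e_0$ is prime to $Q$. Put $e=e_0+MQ^2$. Then $r=M^2Q^2+2Me_0+r_0$. For large $M$, both forms are positive. Since $r/M^2=Q^2+2e_0/M+O(M^{-2})$ and $e_0$ does not vanish at the roots of $Q$, each double root of $Q^2$ splits into two simple roots of $r$, different from it. This proves $(*)$.

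Use $(*)$ with the minus sign, and write $r=r_1r_2$ with positive quadratic factors. In (9), take $b=e$ and $(a,c)=(Q^2r,1)$ or $(Q^2r_1,r_2)$. The section $f=\xi\eta$ is positive, as before. The curve $\eta=0$ now has two nodes, and its normalization has genus 1 or 0. We obtain

$$
U_1\amalg(k+1)T_0,\qquad 2U_0\amalg kT_0\qquad(k\le4). \tag{11}
$$

Finally, we factor over $\mathbb C$ instead of $\mathbb R$. Let $e$ be either $MQ^2$, with $M$ large and general, or the form given by $(*)$ with the plus sign. Write the positive form $e^2+p$ as $\alpha\bar\alpha$, where $\alpha=\alpha_1+i\alpha_2$ and $\alpha_1,\alpha_2$ are real quartic forms. In the first case $\alpha$ has four simple roots. In the second case we choose it with one double root and two simple roots. In (9), take
$$l=m=2,\qquad a=e+\alpha_1,\quad b=\alpha_2,\quad c=e-\alpha_1,\qquad f=\xi^2+\eta^2 .$$
Then $b^2-ac=p$ and $a+c>0$. The section $f$ is positive, because $\xi$ and $\eta$ have no common zero on $Z$. The curve $B$ is the disjoint union of $\{\eta=-i\xi,\ y^2=-2\alpha\xi^2\}$ and its conjugate. This curve is elliptic in the first case, and rational with one node in the second. We obtain

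$$
T_1\amalg kT_0,\qquad (k+1)T_0\qquad(k\le4). \tag{12}
$$

**The case of elliptic surfaces.** Keep the form $p$ of degree 8, and write $e_0^2-p=Q^2r_0$ as above. Consider the Weierstrass fibration over $\mathbb P^1$
$$y^2=\varepsilon x^3-Qx^2+2e_0x-Qr_0,$$
where $x,y$ have weights $2,3$ and $\varepsilon>0$ is small. For $\varepsilon=0$, the discriminant of the right side, regarded as a cubic in $x$, is $4Q^2p$. So for small $\varepsilon$ the discriminant has exactly $2k$ real roots, all simple, and it is positive on $k$ arcs. After a further small real change of the coefficients, all its twelve roots are simple. The fibration is then a smooth rational elliptic surface $Z$, and $-K_Z$ is the class of a fibre.

For real $u,v$ with $Q=1$, the greatest root of the cubic is simple and of order $1/\varepsilon$. The other two roots are real exactly over the $k$ arcs, and they merge at the ends of each arc. This gives $k$ spheres. The branches through the point at infinity form a circle bundle over $\mathbb{RP}^1$. It is a Klein bottle, because of the identification $(u,v,x,y)\sim(-u,-v,x,-y)$.

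Let $f$ be a general positive quadratic form in $u,v$. Then $B$ is a pair of conjugate smooth fibres, and we obtain

$$
U_1\amalg T_1\amalg kT_0\qquad(k\le4). \tag{13}
$$

**The cases $U_1$ and $\emptyset$.** The Del Pezzo surface of degree 2
$$y^2+x_0^4+(x_1^2+x_2^2)(x_1^2+2x_2^2)=0$$
has no real points. Take $f=x_0^2+x_1^2+x_2^2$. Then $B$ is the double covering $y^2=x_0^2(2x_1^2+3x_2^2)$ of the conic $f=0$. It has two nodes and four simple branch points, so (4) gives $U_1$.

For the empty set we use an example of Hitchin's kind [Hi]. In $\mathbb P^5$, with coordinates $x_j$ for $j=\pm1,\pm2,\pm3$, let $X$ be given by
$$\sum x_j^2=\sum jx_j^2=\sum j^2x_j^2=0 .$$
By the Vandermonde determinant, every point of $X$ has at least four non-zero coordinates. Hence $X$ is a smooth K3-surface, and the involution $\tau$ changing the signs of $x_{-1},x_{-2},x_{-3}$ acts freely. Let $\sigma$ be complex conjugation. The first equation gives $X^\sigma=\emptyset$, and the second gives $X^{\tau\sigma}=\emptyset$. So $X/\tau$ has no real points.

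&nbsp;

We now collect the results.

**Theorem 5.** *Each of the following 87 topological types is the real part of a real Enriques surface. Here $k,g,h\ge0$.*

$s_{nor}=0$ *(12 types):*
$$kT_0\ \ (k\le5);\qquad T_1\amalg kT_0\ \ (k\le4);\qquad 2T_1 .$$

$s_{nor}=1$ *(29 types):*
$$
\begin{gathered}
U_1\amalg kT_0,\ \ U_3\amalg kT_0\ \ (k\le5);\qquad U_5\amalg kT_0\ \ (k\le2);\qquad U_7\amalg kT_0,\ \ U_9\amalg kT_0\ \ (k\le1);\\
U_1\amalg T_1\amalg kT_0\ \ (k\le4);\qquad U_3\amalg T_1\amalg T_0;\qquad U_g\amalg T_1\ \ (g=3,5,7,9).
\end{gathered}
$$

$s_{nor}=2$ *(37 types):*
$$
\begin{gathered}
2U_0\amalg kT_0,\ \ U_2\amalg U_0\amalg kT_0,\ \ 2U_1\amalg kT_0\ \ (k\le4);\qquad 2U_1\amalg T_1;\\
U_g\amalg U_h\amalg T_0\ \ (g+h=4);\qquad U_g\amalg U_h\ \ (g+h=4,6,8,10).
\end{gathered}
$$

$s_{nor}=3$ *(6 types):*
$$U_1\amalg2U_0\amalg kT_0\ \ (k\le3);\qquad U_3\amalg2U_0;\qquad U_2\amalg U_1\amalg U_0 .$$

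$s_{nor}=4$ *(3 types):*
$$4U_0\amalg kT_0\ \ (k\le2).$$

*Proof.* These are the types (5)–(8) and (10)–(13), together with $U_1$ and $\emptyset$. ∎

**Theorem 6.** *The real part of every real Enriques surface has one of the 87 types of Theorem 5.*

*Proof.* Let $Y(\mathbb R)\ne\emptyset$. An orientable component of positive genus lifts to two copies of itself in $X^\sigma$ or in $X^{\tau\sigma}$. By Theorem 3, it is a torus and forms a whole half. So if there is more than one such component, then $Y(\mathbb R)=2T_1$.

Suppose that there is exactly one. By Theorem 3(b), the other components are spheres and surfaces $U_g$ with $g$ odd, and $\chi\le8$. Then (3) leaves the following types, all of which are in the list:

- for $b_1=2$: $T_1\amalg kT_0$ with $k\le4$;
- for $b_1=4$: $U_1\amalg T_1\amalg kT_0$ with $k\le4$;
- for $b_1=6$: $U_3\amalg T_1\amalg kT_0$ with $k\le1$, and $2U_1\amalg T_1$;
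- for $b_1=8,10,12$: $U_{b_1-3}\amalg T_1$.

Suppose that there is none. Then $Y(\mathbb R)=U_{g_1}\amalg\dots\amalg U_{g_j}\amalg kT_0$, where the positive numbers $g_i+1$ form a partition of $b_1$, and $s=j+k$. The list contains every such surface allowed by (3), except $3U_1$ and $U_{11}\amalg T_0$.

For $3U_1$, two of the components lie in the same half. By Theorem 3(a), the third lies in the other half and is orientable. This is a contradiction.

For $U_{11}\amalg T_0$, let $U_{11}\subset Y(\mathbb R)_\sigma$. Then $X^\sigma\supset T_{11}$, and $b_*(T_{11})=24=b_*(X)$. By Theorem 2, $X^\sigma=T_{11}$. Hence $\chi_\sigma=-10$ and $\chi_{\tau\sigma}=2$, and (2) gives $H_\sigma=0$. This is impossible, since $[\omega_\sigma]\in H_\sigma$. ∎

We finish by comparing this with the lists of [N2]. All of the 59 types announced there exist, except $2U_2\amalg2U_0$. That type has $b_*=16$ and $\chi=0$, contrary to Rokhlin's congruence. All of the 21 candidates exist, except the four types $2U_0\amalg T_1\amalg kT_0$ with $k\le3$, which Theorem 3(b) excludes. The twelve types in neither list are
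$$U_5\amalg T_0,\qquad U_5\amalg2T_0,\qquad U_7\amalg T_0,\qquad U_g\amalg U_h\ \ (g\ge h\ge1,\ g+h=4,6,8).$$
This accounts for all $58+17+12=87$ types.
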